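\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ti}{\mathrm i}
\newcommand{\ve}{\varepsilon}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\arm}{\operatorname{arm}}
\newcommand{\leg}{\operatorname{leg}}
\newcommand{\dist}{\operatorname{dist}}
\allowdisplaybreaks[1]

\begin{document}

\title{Elliptic blowup equations for ADE chains of $(-2)$-curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the higher rank elliptic blowup equations, conjectured by Gu, Haghighat,
Klemm, Sun and Wang, for the six-dimensional superconformal theories attached to an
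ADE configuration of $(-2)$-curves with unitary gauge algebras. This class contains
the M-string chains of arbitrary length. Both the unity and the vanishing equations
are obtained, for all string charges. In types $D$ and $E$ we also find vanishing
equations outside the conjectured range. All results are derived from one theta
function identity, whose variables are specialized to corners of Young diagrams.
\end{abstract}

\maketitle

\section{Introduction}

Blowup equations are bilinear relations between instanton partition functions.
Nakajima and Yoshioka \cite{ny1,ny2} found them for pure gauge theory by comparing
framed sheaves on the plane and on its blowup, and used them to prove Nekrasov's
conjecture. Analogous equations have since been proposed for refined topological
strings \cite{hsw} and, in an elliptic form, for six-dimensional superconformal
field theories \cite{g1,g3,g4}. As an example, consider the M-string chain of rank
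$r$ \cite{hiklv}. Its elliptic genera $Z_k(M;\ve_1,\ve_2)$, $k\in\ZZ_{\geq0}^r$, are
sums over $r$-tuples of Young diagrams of ratios of theta functions. It was
conjectured in \cite{g3} that
\begin{multline}\label{ms}
\sum_{k'+k''=k}\vartheta(k'\ve_1+k''\ve_2)\,
Z_{k'}(M;\ve_1,\ve_2-\ve_1)\,Z_{k''}(M;\ve_1-\ve_2,\ve_2)\\
=\vartheta(0)\,Z_k(M;\ve_1,\ve_2),
\end{multline}
where $\vartheta$ is any level one theta function for the root lattice $A_r$, with
its argument shifted by the mass $M$.

Gu, Haghighat, Klemm, Sun and Wang \cite{g4} formulated such equations for all
theories in the known classification. A theory of rank $r$ is built on a
configuration of $r$ curves, and its equations are obtained by \emph{gluing}
equations for the single curves. The result is either a \emph{unity} equation like
\eqref{ms}, or a \emph{vanishing} equation, where the right-hand side is zero. Most
theories of higher rank have only vanishing equations. The conjecture is supported by
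modularity, by computations at low order and by path integral arguments, and the
equations serve as input in current work such as \cite{hm,kkw}.

On the mathematical side, Nakajima and Yoshioka \cite{ny3,ny4} gave a second approach
to the cohomological and $K$-theoretic equations for one gauge group. It is based on
wall-crossing between moduli spaces of perverse coherent sheaves, whose torus fixed
points are Young diagrams with marked boxes. This combinatorics was developed further
in \cite{fhk,kos}. Some of the equations for local surfaces were recently proved in
\cite{fgz,z}. We are not aware of a proof of the elliptic equations for any theory of
rank $r\geq2$.

In the present paper, we prove the conjecture for every theory built on an ADE
configuration of $(-2)$-curves with gauge algebras $\mathfrak{su}(N_i)$. The rank,
the numbers $N_i$ and the string charges are arbitrary. For these theories the
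elliptic genera are explicit sums over Young diagrams \cite{ghkklv,hiklv,hklv}, and we
take those sums as the definition. In types $D$ and $E$ we obtain additional vanishing
equations, in which the flavour fluxes are larger than the gluing rule allows. We do
not treat configurations containing other curves or other gauge algebras.

Our strategy is borrowed from the work of Halln\"as, Langmann, Noumi and Rosengren
\cite{hlnr} on deformed Ruijsenaars operators. They showed that identities for two
coupled sets of particles follow from the \emph{source identities} that govern one
set, once the variables are suitably specialized. We use a source identity with three
sets of variables, which knows nothing about Dynkin diagrams. Two of the sets are
specialized to the inner and outer corners of the Young diagrams at one vertex. The
third is specialized to the masses and to the marked boxes at the neighbouring
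vertices. This carries one vertex across one wall of Nakajima and Yoshioka. Links
between such source identities and wall-crossing were pointed out by Ohkawa and
Shiraishi \cite{os}, and the principle that elliptic genera do not change across
suitable walls was studied by Liu \cite{l}.

The difficulty in higher rank is that the neighbouring vertices in general contribute
poles, for which the source identity has no room. We show that they contribute only
zeros when each neighbour is in one particular chamber. These requirements are
compatible, provided that the vertices cross their walls in the order given by an
orientation of the Dynkin diagram.

In the main text we use a normalization adapted to the proof. It is compared with the
physics conventions, and with the gluing rule, in Appendix \ref{app}.

\section{Main results}

We fix $\tau$ in the upper half-plane and write $[x]=\theta_1(x|\tau)$. This is an odd
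entire function with simple zeros on $\ZZ+\tau\ZZ$, and
$$[x+1]=-[x],\qquad [x+\tau]=-e^{-2\pi\ti x-\pi\ti\tau}[x].$$
Given $\ve_1$ and $\ve_2$, we put $\ve=\ve_1+\ve_2$ and
$$[x]_n=\begin{cases}
\prod_{p,q\geq0,\ p+q<n}[x+p\ve_1+q\ve_2], & n\geq0,\\[1mm]
\prod_{p,q\geq1,\ p+q\leq-n}[x-p\ve_1-q\ve_2], & n<0.
\end{cases}$$

By a \emph{character} we mean a finite formal sum $P=\sum_w n_we^w$, where $n_w\in\ZZ$
and the \emph{weights} $w$ are integral linear forms in our parameters. We write
$$P^*=\sum_w n_we^{-w},\quad \rk P=\sum_w n_w,\quad \sigma(P)=\sum_w n_ww,\quad
\Theta(P)=\prod_w[w]^{n_w}.$$
If all $n_w\geq0$, we call $P$ \emph{effective} and identify it with its multiset of
weights. We let $t_1=e^{\ve_1}$ and $t_2=e^{\ve_2}$.

Consider a Dynkin diagram of type $A$, $D$ or $E$, with vertices $1,\dots,r$ and
Cartan matrix $A$. We write $i\sim j$ for adjacent vertices and choose an orientation
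$j\to i$ of each edge. Let $N_1,\dots,N_r$ be positive integers such that
$$F_i=(AN)_i=2N_i-\sum_{j\sim i}N_j\geq0,$$
and put $b_i=N_i-\sum_{j:\,i\to j}N_j$. To the vertex $i$ we attach parameters
$a_{i1},\dots,a_{iN_i}$ with sum $|a_i|$, and a set $\cF_i$ of $F_i$ \emph{flavours}
$f$ with masses $m_f$. Throughout, we impose the balancing condition
\begin{equation}\label{bc}
2|a_i|-\sum_{j\sim i}|a_j|-\sum_{f\in\cF_i}m_f=b_i\,\ve,\qquad i=1,\dots,r,
\end{equation}
which expresses anomaly cancellation. Apart from this, the parameters are generic (see
Lemma \ref{gl}).

We view a Young diagram as a set of boxes $(p,q)\in\ZZ_{\geq0}^2$. For an $N_i$-tuple
$\lambda=(\lambda^1,\dots,\lambda^{N_i})$ of diagrams at the vertex $i$, with
$|\lambda|$ boxes in total, let
$$W_i=\sum_\alpha e^{a_{i\alpha}},\quad
V_\lambda=\sum_\alpha\sum_{(p,q)\in\lambda^\alpha}e^{a_{i\alpha}}t_1^pt_2^q,\quad
E_\lambda=W_i-(1-t_1)(1-t_2)V_\lambda.$$
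For tuples $\lambda$ at $j$ and $\mu$ at $i$, we define
$$\cN(\lambda,\mu)=\frac{W_j^*W_i-E_\lambda^*E_\mu}{(1-t_1)(1-t_2)}.$$
By \cite[Thm.\ 2.11]{ny1}, this equals
\begin{multline*}
\sum_{\alpha,\beta}e^{a_{i\alpha}-a_{j\beta}}\Bigg(
\sum_{\square\in\mu^\alpha}t_1^{\arm_{\mu^\alpha}(\square)}
t_2^{-\leg_{\lambda^\beta}(\square)-1}\\
+\sum_{\square\in\lambda^\beta}t_1^{-\arm_{\lambda^\beta}(\square)-1}
t_2^{\leg_{\mu^\alpha}(\square)}\Bigg),
\end{multline*}
where arms are measured in the $p$-direction and legs in the $q$-direction. We only
need the consequence that $\cN(\lambda,\lambda)$ has no constant term. The
\emph{elliptic genus} of string charge $k\in\ZZ_{\geq0}^r$ is
\begin{equation}\label{z}
Z_k(a,m;\ve_1,\ve_2)=\sum_{\substack{\lambda_1,\dots,\lambda_r\\|\lambda_i|=k_i}}
\prod_{j\to i}\Theta(\cN(\lambda_j,\lambda_i))
\prod_{i=1}^r\frac{\prod_{f\in\cF_i}\Theta(e^{-m_f}V_{\lambda_i})}
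{\Theta(\cN(\lambda_i,\lambda_i))}.
\end{equation}

A \emph{flux} is a pair $(c,h)$, consisting of $c\in\ZZ^r$ and an integer $h_f\geq0$
for each flavour, such that
\begin{equation}\label{fc}
(Ac)_i=H_i-b_i,\qquad H_i=\sum_{f\in\cF_i}h_f,\qquad i=1,\dots,r.
\end{equation}
Given a flux, we put
$$\rho_i=\sum_{f\in\cF_i}\Big(h_fm_f+\tfrac12h_f(h_f+1)\ve\Big)
+\sum_{j:\,i\to j}|a_j|-|a_i|.$$
We let $\vartheta$ be any entire function on $\mathbb C^r$ that satisfies
\begin{equation}\label{th}
\vartheta(v+\mathbf e_i)=\vartheta(v),\qquad
\vartheta(v+\tau\mathbf e_i)=e^{-2\pi\ti((Av)_i-\rho_i+\tau)}\vartheta(v),
\end{equation}
where $\mathbf e_i$ are the unit vectors. These functions form a space of dimension
$\det A$, spanned by the series
\begin{equation}\label{ts}
\sum_{\xi\in\kappa+\ZZ^r}e^{\pi\ti\tau\,\xi\cdot A\xi+2\pi\ti\,\xi\cdot(Av-\rho)},
\qquad\kappa\in A^{-1}\ZZ^r/\ZZ^r.
\end{equation}

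Our object of study is the \emph{blowup sum}
\begin{multline}\label{zh}
\hat Z_{c,k}=\sum_{n,k',k''}\vartheta(v)\,C_n\,
Z_{k'}(a+\ve_1n,m+\ve_1h;\ve_1,\ve_2-\ve_1)\\
\times Z_{k''}(a+\ve_2n,m+\ve_2h;\ve_1-\ve_2,\ve_2).
\end{multline}
It runs over the finitely many $n_{i\alpha}\in\ZZ$ and $k',k''\in\ZZ_{\geq0}^r$ with
\begin{equation}\label{ch}
\sum_\alpha n_{i\alpha}=c_i,\qquad
k_i'+k_i''+\sum_\alpha\tfrac12n_{i\alpha}(n_{i\alpha}+1)=k_i,
\end{equation}
and
\begin{equation}\label{v}
v_i=\sum_\alpha\Big(n_{i\alpha}a_{i\alpha}
+\tfrac12n_{i\alpha}(n_{i\alpha}+1)\ve\Big)+k_i'\ve_1+k_i''\ve_2,
\end{equation}
$$C_n=\prod_{j\to i}\prod_{\alpha,\beta}
[a_{i\alpha}-a_{j\beta}]_{n_{i\alpha}-n_{j\beta}}
\prod_{i=1}^r\frac{\prod_{f\in\cF_i}\prod_\alpha[a_{i\alpha}-m_f]_{n_{i\alpha}-h_f}}
{\prod_{\alpha,\beta}[a_{i\alpha}-a_{i\beta}]_{n_{i\alpha}-n_{i\beta}}}.$$
The condition \eqref{fc} says precisely that both elliptic genera in \eqref{zh} are
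again balanced.

Our first main result gives the unity equations.

\begin{theorem}\label{ut}
If $(0,h)$ is a flux with all $h_f\in\{0,1\}$, then
$$\hat Z_{0,k}=\vartheta(0)\,Z_k(a,m;\ve_1,\ve_2),\qquad k\in\ZZ_{\geq0}^r.$$
\end{theorem}

The hypothesis means that $0\leq b_i\leq F_i$, that is, the incoming and the outgoing
neighbours of $i$ both have total rank at most $N_i$. Unity equations therefore occur
exactly for linearly oriented chains of type $A$ with all $N_i$ equal.

Our second main result gives the vanishing equations. A vertex is called a source if
no arrow points to it.

\begin{theorem}\label{vt}
Let $(c,h)$ be a flux, and assume one of the following.
\begin{itemize}
\item[(a)] $c_i<0$ for some vertex $i$.
\item[(b)] There is a source $i$ with $c_i>\sum_{j\sim i}c_j$ and $h_f\leq1$ for all
$f\in\cF_i$.
\end{itemize}
Then $\hat Z_{c,k}=0$ for all $k\in\ZZ_{\geq0}^r$.
\end{theorem}

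We call a flux \emph{glued} if all $h_f\in\{0,1\}$ and $c_j\geq0\geq c_i$ for every
arrow $j\to i$. As explained in Appendix \ref{app}, the equations produced by the
gluing rule correspond to glued fluxes, for the various orientations. The two theorems
cover all of them.

\begin{corollary}\label{gc}
For every glued flux, $\hat Z_{c,k}=\vartheta(0)Z_k$ if $c=0$, and $\hat Z_{c,k}=0$ if
$c\neq0$.
\end{corollary}

For the M-string chain, all $N_i=1$. Computing $\cN$ with $W_i=1$ and setting
$\lambda_0=\lambda_{r+1}=\emptyset$, its elliptic genera are
\begin{equation}\label{mz}
Z_k(M;\ve_1,\ve_2)=\sum_{|\lambda_i|=k_i}
\frac{\prod_{i=0}^r\Theta(e^M\cN(\lambda_i,\lambda_{i+1}))}
{\prod_{i=1}^r\Theta(\cN(\lambda_i,\lambda_i))}.
\end{equation}

\begin{corollary}\label{mc}
The functions \eqref{mz} satisfy \eqref{ms} for all $r$ and $k$, where $\vartheta$ is
any solution of \eqref{th} in type $A_r$ with $\rho=(M,\dots,M)$.
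\end{corollary}

Theorem \ref{vt} also applies to fluxes that are not glued. Consider a diagram of type
$D$ or $E$ and let $\delta_i$ be the coefficients of the highest root. Take
$N_i=N\delta_i$ for a positive integer $N$. There are then $N$ flavours, all at the
vertex adjacent to the affine vertex. We orient the diagram away from this vertex and
let $\dist(i)$ be the distance from $i$ to the affine vertex. Its maximum $d_{\max}$
is $r-2$, $4$, $6$ and $7$ in types $D_r$, $E_6$, $E_7$ and $E_8$, respectively.

\begin{corollary}\label{dc}
In this setting, assume that $Nr$ is even if the type is $D_r$. Let $h_f$ be arbitrary
non-negative integers with sum $H<Nd_{\max}/2$, and put
$c_i=\delta_i(H-N\dist(i)/2)$. Then $(c,h)$ is a flux and $\hat Z_{c,k}=0$ for all $k$.
\end{corollary}

In the conjectured equations, two flavours at the same vertex have fluxes differing by
at most $1$. In Corollary \ref{dc} the difference can be any integer smaller than
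$Nd_{\max}/2$.

\section{Source identity}

We say that an entire function $\theta$ is a \emph{theta function of norm} $\gamma$ if
$$\theta(u+1)=\theta(u),\qquad\theta(u+\tau)=e^{-2\pi\ti(2u-\gamma+\tau)}\theta(u),$$
so that it transforms like $[u][u-\gamma]$. In that case $\theta(\kappa+u)$ has norm
$\gamma-2\kappa$, and $\theta(\kappa-u)$ has norm $2\kappa-\gamma$.

\begin{lemma}\label{sl}
Let $X$, $Y$ and $U$ be finite multisets of complex numbers, with the elements of $X$
and $Y$ pairwise distinct modulo $\ZZ+\tau\ZZ$. Let $d\geq0$ and assume that
$|U|=|X|+|Y|-2d$. If $\theta$ has norm $\sigma(X)+\sigma(Y)-\sigma(U)$, then
\begin{multline}\label{si}
\sum_{T\subseteq X,\,|T|=d}\theta(\sigma(T))\prod_{\phi\in T}
\frac{\prod_{z\in U}[\phi-z]}
{\prod_{x\in X\setminus T}[x-\phi]\prod_{y\in Y}[\phi-y]}\\
=\sum_{T\subseteq Y,\,|T|=d}\theta(\sigma(T))\prod_{\phi\in T}
\frac{\prod_{z\in U}[\phi-z]}
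{\prod_{x\in X}[x-\phi]\prod_{y\in Y\setminus T}[\phi-y]}.
\end{multline}
In particular, the left-hand side vanishes if $d>|Y|$. This last statement remains true
if elements of $Y$ coincide with each other.
\end{lemma}

The identity \eqref{si} is a relative of the Kajihara--Noumi identity \cite{kn} used in
\cite{hlnr}. It is essentially the identity of elliptic genera behind the triality of
Gadde, Gukov and Putrov \cite{ggp}, and we include the short proof for completeness.

\begin{proof}
Consider
$$g=\theta(\phi_1+\dots+\phi_d)\prod_{p\neq q}[\phi_p-\phi_q]
\prod_{p=1}^d\frac{\prod_{z\in U}[\phi_p-z]}
{\prod_{x\in X}[x-\phi_p]\prod_{y\in Y}[\phi_p-y]}.$$
As a function of $\phi_p$, the first two factors transform like a product of $2d$
brackets whose zeros add up to the norm of $\theta$. By our assumptions, $g$ is
therefore elliptic in $\phi_p$. Its poles are at most simple and lie at $X\cup Y$,
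independently of the other variables. Hence minus the sum of the residues at $X$ equals
the sum of the residues at $Y$.

We apply this to each variable in turn. The iterated residues vanish when two variables
take the same value. Otherwise, the values form a set $T$, and
$\prod_{p\neq q}[\phi_p-\phi_q]$ cancels the remaining denominator factors that involve
two elements of $T$. This gives \eqref{si}, multiplied by $d!\,\theta_1'(0|\tau)^{-d}$.
The final statement follows by continuity, since coinciding elements of $Y$ can be moved
apart without changing $\sigma(Y)$.
\end{proof}

In terms of characters, the summand on both sides of \eqref{si} is
\begin{equation}\label{su}
\theta(\sigma(T))\,\frac{\Theta(U^*T)}{\Theta(T^*X+Y^*T-T^*T)}.
\end{equation}

\section{Characters on the blowup}

We first check that \eqref{bc} does not force any of our brackets to vanish. Since $A$
is invertible, the masses and $\ve_1,\ve_2$ can be chosen freely.

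\begin{lemma}\label{gl}
Let $x$ be one of the parameters $a_{i\beta}$ with $\beta\neq\alpha$, $a_{j\beta}$ with
$j\sim i$, or $m_f$ with $f\in\cF_i$. For fixed $\ve_1$ and $\ve_2$, the difference
$a_{i\alpha}-x$ is not constant on the solutions of \eqref{bc}.
\end{lemma}

\begin{proof}
This is clear if $a_{i\alpha}$ or $x$ belongs to a vertex of rank at least $2$.
Otherwise $N_i=1$, and $i$ has a flavour or a neighbour of rank $1$. Since
$F_i+\sum_{j\sim i}N_j=2$, all neighbours of $i$ then have rank $1$, and the same
argument applies to them. Thus the diagram is a chain with all ranks equal to $1$ and
one flavour at each end. By \eqref{bc}, the $a_{j1}$ interpolate linearly between the
two masses, up to multiples of $\ve$.
\end{proof}

By generic parameters we mean that all the brackets $[a_{i\alpha}-x+p\ve_1+q\ve_2]$
with $p,q\in\ZZ$ are non-zero, and so are the brackets $[p\ve_1+q\ve_2]$ with
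$(p,q)\neq(0,0)$.

Let $R$ be the ring of characters, with all parameters treated as independent symbols.
We define
$$\hat R=\{E=(E^{(1)},E^{(2)})\in R\times R:\ t_1-t_2\text{ divides }E^{(1)}-E^{(2)}\}.$$
This is a model for the equivariant $K$-theory of the blowup, but no geometry will be
needed. The ring $\hat R$ contains $R$ as the diagonal, as well as the unit
$t=(t_1,t_2)$. We will use the $R$-linear map
$$\partial E=\frac{E^{(1)}-E^{(2)}}{t_1-t_2},$$
which satisfies
\begin{equation}\label{dr}
\partial(E^*)=-(t_1t_2\,\partial E)^*,\qquad
\partial(tE)=E^{(1)}+t_2\,\partial E.
\end{equation}
We have $\partial1=0$, $\partial t=1$ and $\partial t^{-1}=-1/t_1t_2$. For $n\geq0$, the
character $\partial t^n$ is effective.

We call $E\in\hat R$ \emph{framed} if $E=W+(1-t)G$, where $G\in\hat R$ and the
\emph{framing} $W\in R$ does not involve $t_1$ or $t_2$. The framed classes form a
subring that is closed under $*$ and contains $t^{\pm1}$. For framed $E$, put
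$$V(E)=\partial\Big(\frac{E-W}{1-t^{-1}}\Big).$$
The basic rule for computing with $V$ is
\begin{equation}\label{vr}
V\big(E+(1-t^{-1})G\big)=V(E)+\partial G,\qquad G\in\hat R.
\end{equation}
Since $(1-t_1)(1-t_2)=(1-t^{-1})(t_1t_2-t)$, it gives
\begin{equation}\label{pb}
V(E_\lambda)=V(t^{-1}E_\lambda)=V_\lambda,\qquad
V(E_\lambda^*E_\mu)=\cN(\lambda,\mu).
\end{equation}
To a framed class we attach the invariants
$$c(E)=\rk\partial E,\qquad k(E)=\rk V(E),\qquad v(E)=\sigma(t_1t_2\,\partial E),$$
and we call $(c(E),k(E))$ its \emph{charge}.

\begin{lemma}\label{tl}
If $E$ has framing $W$, then
\begin{align*}
c(tE)&=c(E)+\rk W, & k(tE)&=k(E)+c(tE),\\
\sigma(\partial(tE))&=v(E)+\sigma(W), & v(tE)&=v(E)+\sigma(W)+c(tE)\,\ve.
\end{align*}
\end{lemma}

\begin{proof}
Write $E=W+(1-t)G$. By \eqref{dr}, $c(E)=-\rk G^{(1)}$, and hence
$\sigma(E^{(1)})=\sigma(W)+c(E)\ve_1$. Taking $\rk$ and $\sigma$ of
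$\partial(tE)=E^{(1)}+t_2\,\partial E$ gives the two formulas on the left. The formula
for $k$ is \eqref{vr} with $G=tE$, and the last one follows from the definition of $v$.
\end{proof}

We now fix a flux $(c,h)$ and a string charge $k$, and put $L_f=e^{m_f}t^{h_f}$. Let
$\mathbf E=(E_1,\dots,E_r)$ be framed classes with framings $W_1,\dots,W_r$, such that
no $V(E_i^*E_i)$ has a constant term. With $v_i=v(E_i)$, we define
\begin{equation}\label{ph}
\Phi(\mathbf E)=\vartheta(v)\prod_{j\to i}\Theta(V(E_j^*E_i))
\prod_{i=1}^r\frac{\prod_{f\in\cF_i}\Theta(V(L_f^*E_i))}{\Theta(V(E_i^*E_i))}.
\end{equation}

The terms of the blowup sum are of this form. Put $D_1=(1-t_1)(1-t_2/t_1)$ and
$D_2=(1-t_1/t_2)(1-t_2)$. For $n\in\ZZ^{N_i}$ and two $N_i$-tuples of diagrams
$\lambda'$ and $\lambda''$, let
\begin{equation}\label{be}
E(n,\lambda',\lambda'')=\sum_\alpha e^{a_{i\alpha}}t^{n_\alpha}-(D_1V',D_2V'').
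\end{equation}
Here, $V'$ is $V_{\lambda'}$ computed with the parameters
$(a+\ve_1n;\ve_1,\ve_2-\ve_1)$, and $V''$ is $V_{\lambda''}$ computed with
$(a+\ve_2n;\ve_1-\ve_2,\ve_2)$.

\begin{lemma}\label{bl}
The blowup sum $\hat Z_{c,k}$ is the sum of $\Phi(\mathbf E)$, where each $E_i$ runs
over the classes \eqref{be} of charge $(c_i,k_i)$.
\end{lemma}

\begin{proof}
For $P_1,P_2\in R$ we have
$$-(D_1P_1,D_2P_2)=(1-t^{-1})\big((t_1-t_2)P_1,\,(t_2-t_1)P_2\big).$$
By \eqref{vr}, subtracting $(D_1P_1,D_2P_2)$ from a framed class therefore adds
$P_1+P_2$ to $V$. Moreover, $V(e^xt^n)$ is $e^x\partial(t+\dots+t^n)$ for $n\geq0$ and
$-e^x\partial(1+t^{-1}+\dots+t^{n+1})$ for $n<0$. In both cases it has rank $n(n+1)/2$,
and $\Theta(V(e^xt^n))=[x]_n$.

It follows that each character in \eqref{ph} is a sum of three parts. The first comes
from the sums $\sum_\alpha e^{a_{i\alpha}}t^{n_{i\alpha}}$ and produces $C_n$. The other
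two are the corresponding characters in \eqref{z}, for the two sets of parameters in
\eqref{zh}. Finally,
$$\partial E(n,\lambda',\lambda'')=\sum_\alpha e^{a_{i\alpha}}\partial t^{n_\alpha}
+(1-t_1^{-1})V'+(1-t_2^{-1})V''.$$
Hence the charge is given by \eqref{ch} and $v(E_i)$ by \eqref{v}, with
$k_i'=|\lambda'|$ and $k_i''=|\lambda''|$.
\end{proof}

The conditions \eqref{bc} and \eqref{fc} enter the proof only through the next lemma.
For a vertex $i$ and $\ell\in\ZZ$, put
\begin{multline}\label{kl}
K_\ell=t_1t_2\,\partial\Big(t^\ell\Big(\sum_{f\in\cF_i}L_f+\sum_{j:\,j\to i}E_j
-E_i\Big)\Big)\\
+\partial\Big(t^{\ell+1}\Big(\sum_{j:\,i\to j}E_j-E_i\Big)\Big).
\end{multline}

\begin{lemma}\label{al}
If $c(E_j)=c_j$ for all $j$, then $\rk K_\ell=0$ and $\sigma(K_\ell)=\rho_i-(Av)_i$ for
all $\ell\in\ZZ$. Consequently, as a function of $v_i$, $\vartheta$ is a theta function
of norm $2v_i+\sigma(K_\ell)$.
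\end{lemma}

\begin{proof}
By Lemma \ref{tl} and \eqref{fc}, $\rk K_0=H_i-(Ac)_i-b_i=0$. Since
$v(L_f)=h_fm_f+h_f(h_f+1)\ve/2$, the same lemma gives $\sigma(K_0)=\rho_i-(Av)_i$.

Passing from $K_\ell$ to $K_{\ell+1}$ amounts to multiplying all $E_j$ and $L_f$ by $t$.
This replaces $c$ by $c+N$ and $h_f$ by $h_f+1$, which preserves \eqref{fc} because
$F=AN$. By Lemma \ref{tl}, it changes $\rho_i-(Av)_i$ by
$$\sum_{f\in\cF_i}m_f+\sum_{j\sim i}|a_j|-2|a_i|
+\big(H_i+F_i-(A(c+N))_i\big)\ve=-b_i\ve+b_i\ve=0.$$
The last statement is \eqref{th}. Note that $2v_i-(Av)_i$ does not involve $v_i$.
\end{proof}

\section{Marked diagrams}

For a tuple $\nu$ of diagrams at the vertex $i$, let $X_\nu$ be the character of the
boxes that can be added to $\nu$. Let $Y_\nu$ be $t_1t_2$ times the character of the
boxes that can be removed. It is well known, and follows from \eqref{pa} below, that
$$E_\nu=X_\nu-Y_\nu,$$
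where all the weights on the right are distinct.

A \emph{marked tuple} is a pair $(\mu,S)$ with $S\subseteq X_\mu$. Equivalently, $S$ is
a set of removable boxes of the tuple $\mu\cup S$. We attach to it the framed class
$$E_{\mu,S}=E_\mu-(1-t)S,\qquad\partial E_{\mu,S}=S,\qquad V(E_{\mu,S})=V_\mu+S.$$
For $\ell\geq0$, the \emph{chamber} $\cM_i^\ell$ is the finite family of classes
$t^{-\ell}E_{\mu,S}$ of charge $(c_i,k_i)$, indexed by marked tuples at $i$. These are
the fixed point data of Nakajima and Yoshioka \cite{ny3}, and the following lemma is a
version of their description of the limit $\ell\to\infty$.

\begin{lemma}\label{stl}
If $\ell\geq2k_i+1$, then $\cM_i^\ell$ coincides with the family of classes \eqref{be}
of charge $(c_i,k_i)$.
\end{lemma}

\begin{proof}
Consider first a single diagram $\mu$, with $a_{i\alpha}=0$. Its boundary is a lattice
path from $(0,\infty)$ to $(\infty,0)$ with steps $\downarrow$ and $\rightarrow$. The
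box $(p,q)$ is addable if the path turns from $\downarrow$ to $\rightarrow$ at the point
$(p,q)$. Summing $t_1^pt_2^q$ over the complement of $\mu$, by columns or by rows, gives
\begin{equation}\label{pa}
E_\mu=(1-t_1)\sum_{\rightarrow}t_1^pt_2^q=(1-t_2)\sum_{\downarrow}t_1^pt_2^q
\end{equation}
as formal power series. Here, $(p,q)$ is the initial point of a step $\rightarrow$ and
the final point of a step $\downarrow$.

At each marked corner, we replace the two steps by one step $\searrow$. This identifies
marked diagrams with paths that may also contain finitely many diagonal steps. The two
components of $E_{\mu,S}$ are given by the two sums \eqref{pa}, taken over the
horizontal and vertical steps that remain.

Let $d=|S|$. The boxes of $\mu$ correspond to pairs of steps in the original path where
$\rightarrow$ precedes $\downarrow$. Hence $|\mu|=\binom d2+x$, where $x$ counts the
pairs $(\rightarrow,\downarrow)$, $(\rightarrow,\searrow)$ and $(\searrow,\downarrow)$
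that occur in this order in the new path. If some $\rightarrow$ precedes some
$\downarrow$, then each $\searrow$ comes after the former or before the latter, so
$x>d$.

Suppose that $x\leq d$, so that all vertical steps precede all horizontal ones. For
$p\geq0$, let $\eta_p$ be the number of diagonal steps after the $(p+1)$st horizontal
step, and let $\lambda'$ be the diagram with column heights $\eta_p$. That step starts
at $(d-\eta_p+p,\eta_p)$, so
$$E_{\mu,S}^{(1)}=t_1^d(1-t_1)\sum_{p\geq0}t_1^p(t_2/t_1)^{\eta_p}.$$
By \eqref{pa}, this is the first component of $E(d,\lambda',\lambda'')$. Symmetrically,
the numbers of diagonal steps before the vertical steps are the row lengths of a diagram
$\lambda''$, which gives the second component. We have $x=|\lambda'|+|\lambda''|$, and
every pair of diagrams with $|\lambda'|+|\lambda''|\leq d$ arises exactly once.

Now consider a marked tuple, with numbers $d_\alpha$ and $x_\alpha$, and put
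$n_\alpha=d_\alpha-\ell$. By Lemma \ref{tl}, the charge of $t^{-\ell}E_{\mu,S}$ is
$$\Big(\sum_\alpha n_\alpha,\
\sum_\alpha\big(x_\alpha+\tfrac12n_\alpha(n_\alpha+1)\big)\Big).$$
If the second entry is $k_i$, then $x_\alpha\leq k_i$ and $n_\alpha\geq-k_i-1$. Thus
$x_\alpha\leq d_\alpha$ when $\ell\geq2k_i+1$. The same bounds hold for the data
\eqref{be} of this charge, so the bijection above applies to each $\alpha$.
\end{proof}

The next lemma describes two consecutive chambers by a single formula. We fix a tuple
$\nu$, write $X=X_\nu$ and $Y=Y_\nu$, and put
$$G(T)=E_\nu+(1-t^{-1})(Y-T)=X-T+t^{-1}(T-Y).$$

\begin{lemma}\label{ml}
If $T\subseteq Y$, then $G(T)=E_{\nu\setminus S,S}$, where $t_1t_2S=Y-T$. If
$T\subseteq X$, then $G(T)=t^{-1}E_{\nu,X-T}$. In both cases,
\begin{equation}\label{gi}
t_1t_2\,\partial G(T)=Y-T,\qquad\partial(tG(T))=X-T,\qquad V(G(T))=V_\nu,
\end{equation}
\begin{equation}\label{gg}
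V(G(T)^*G(T))=\cN(\nu,\nu)-Y^*X+(T^*X+Y^*T-T^*T).
\end{equation}
\end{lemma}

\begin{proof}
We have $E_{\nu\setminus S}=E_\nu+(1-t)(1-t_1t_2/t)S$, and hence
$E_{\nu\setminus S,S}=E_\nu+(1-t^{-1})t_1t_2S$. This is the first claim. The second claim
and \eqref{gi} are immediate from the definition of $G(T)$ and \eqref{vr}. With $P=Y-T$,
we have $G(T)^*=E_\nu^*-(1-t^{-1})tP^*$, so \eqref{vr} gives
\begin{align*}
V(G(T)^*G(T))&=\cN(\nu,\nu)+\partial\big(E_\nu^*P-tP^*E_\nu-(t-1)P^*P\big)\\
&=\cN(\nu,\nu)-(Y-T)^*(X-T).\qedhere
\end{align*}
\end{proof}

None of the three terms on the right of \eqref{gg} has a constant term. In particular,
$\Phi$ is defined on every product of chambers, and we can put
$$\Sigma(\ell_1,\dots,\ell_r)=
\sum_{\mathbf E\in\cM_1^{\ell_1}\times\dots\times\cM_r^{\ell_r}}\Phi(\mathbf E).$$

\section{Wall-crossing}

We come to the main step, where the source identity is specialized.

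\begin{proposition}\label{wp}
Suppose that $\ell_i=\ell\geq0$, that $\ell_j=\ell$ whenever $j\to i$, and that
$\ell_j=\ell+1$ whenever $i\to j$. Then $\Sigma(\ell_1,\dots,\ell_r)$ does not change
when $\ell_i$ is replaced by $\ell+1$.
\end{proposition}

\begin{proof}
We fix $E_j\in\cM_j^{\ell_j}$ for all $j\neq i$. We group the marked tuples $(\mu,S)$ in
$\cM_i^\ell$ according to $\nu=\mu\cup S$, and those in $\cM_i^{\ell+1}$ according to
$\nu=\mu$. By Lemma \ref{ml}, for given $\nu$ both groups consist of classes
$$E_i=t^{-\ell}G(T),$$
with $T\subseteq Y$ in the first case and $T\subseteq X$ in the second. By \eqref{gi},
$G(T)$ has charge $(|Y|-|T|,|\nu|)$. By Lemma \ref{tl}, prescribing the charge of $E_i$
thus fixes $|\nu|$ and $d=|T|$ to the same values in both cases. It suffices to prove
that
\begin{equation}\label{we}
\sum_{T\subseteq Y,\,|T|=d}\Phi(\mathbf E)=\sum_{T\subseteq X,\,|T|=d}\Phi(\mathbf E).
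\end{equation}
We may assume that $0\leq d\leq|X|$, since otherwise both sums are empty.

For any framed class $E$, \eqref{vr} and \eqref{dr} give
\begin{align*}
V(E^*G(T))&=V(E^*G(\emptyset))+(t_1t_2\,\partial E)^*\,T,\\
V(G(T)^*E)&=V(G(\emptyset)^*E)+T^*\,\partial(tE).
\end{align*}
We apply the first formula to $E=t^\ell L_f$ with $f\in\cF_i$ and to $E=t^\ell E_j$ with
$j\to i$. We apply the second to $E=t^\ell E_j$ with $i\to j$. The characters that
multiply $T$ and $T^*$ are collected in
$$U=t_1t_2\sum_{f\in\cF_i}e^{m_f}\partial t^{h_f+\ell}
+t_1t_2\sum_{j:\,j\to i}\partial(t^\ell E_j)
+\sum_{j:\,i\to j}\partial(t^{\ell+1}E_j).$$
By our assumption on the $\ell_j$, each term in the last two sums is the set of marked
boxes at the vertex $j$. Since also $h_f+\ell\geq0$, the character $U$ is effective.

As $[x]$ is odd, the flavours and edges at $i$ contribute $\Theta(U^*T)$ to
$\Phi(\mathbf E)$, times a factor that depends on $T$ only through $d$. Together with
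\eqref{gg}, this gives
$$\Phi(\mathbf E)=C\,\vartheta(v)\,\frac{\Theta(U^*T)}{\Theta(T^*X+Y^*T-T^*T)},$$
where the constant $C$ is the same on both sides of \eqref{we}. It is finite by Lemma
\ref{gl}.

By \eqref{gi} and Lemma \ref{tl}, $v_i=\kappa-\sigma(T)$ for a constant $\kappa$, which
is again the same on both sides. Hence $\vartheta(v)=\theta(\sigma(T))$, where
$\theta(u)$ is $\vartheta$ evaluated at $v_i=\kappa-u$. This is the summand \eqref{su},
and it remains to check the hypotheses of Lemma \ref{sl}. By \eqref{gi}, the character
\eqref{kl} is
$$K_\ell=U-X-Y+2T.$$
Lemma \ref{al} now shows that $|U|=|X|+|Y|-2d$, and that $\theta$ has norm
$$2\kappa-2v_i-\sigma(K_\ell)=2\sigma(T)-\sigma(K_\ell)=\sigma(X)+\sigma(Y)-\sigma(U).$$
Thus \eqref{we} is a special case of \eqref{si}.
\end{proof}

\begin{proposition}\label{rp}
For every flux $(c,h)$ and every $k$, we have $\hat Z_{c,k}=\Sigma(0,\dots,0)$.
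\end{proposition}

\begin{proof}
A Dynkin diagram has no cycles, so we can list the vertices in such a way that $i$ comes
before $j$ whenever $j\to i$. Starting from $(\ell,\dots,\ell)$, we raise the entries by
$1$ in this order. When the turn of $i$ comes, the vertices $j$ with $i\to j$ have been
raised, and those with $j\to i$ have not. Hence Proposition \ref{wp} applies at each
step, and $\Sigma(\ell,\dots,\ell)$ is independent of $\ell\geq0$. For large $\ell$ it
equals $\hat Z_{c,k}$, by Lemma \ref{bl} and Lemma \ref{stl}.
\end{proof}

\section{Unity and vanishing equations}

In the chamber $\cM_i^0$ we have $|S|=c_i$ and $|\mu|=k_i-c_i$. If $c=0$, there are no
marked boxes, so $E_i=E_{\mu_i}$ and $v=0$. If in addition all $h_f\in\{0,1\}$, then
\eqref{pb} shows that $\Phi(\mathbf E)$ is $\vartheta(0)$ times the summand of
\eqref{z}. By Proposition \ref{rp}, this proves Theorem \ref{ut}. If some $c_i<0$, then
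$\cM_i^0$ is empty, which proves Theorem \ref{vt}(a).

For Theorem \ref{vt}(b) we need a second specialization of the source identity. We may
assume that all $c_j\geq0$. In $\Sigma(0,\dots,0)$, we fix the marked tuples
$(\mu_j,S_j)$ for $j\neq i$ and the tuple $\mu$ at the source $i$. We claim that the
remaining sum over $S\subseteq X=X_\mu$ with $|S|=c_i$ vanishes. We have
$$E_i=E_\mu+(1-t^{-1})tS,\qquad E_i^*=E_\mu^*-(1-t^{-1})S^*.$$
Writing $Y=Y_\mu$, the rule \eqref{vr} gives
\begin{align*}
V(L_f^*E_i)&=V(L_f^*E_\mu)+e^{-m_f}S\,\partial t^{1-h_f},\\
V(E_i^*E_j)&=V(E_\mu^*E_j)-S^*S_j,\\
V(E_i^*E_i)&=\cN(\mu,\mu)+(X-S)^*S-Y^*S.
\end{align*}
Here $\partial t^{1-h_f}$ is $1$ if $h_f=0$ and $0$ if $h_f=1$. Put
$$U=Y+\sum_{f\in\cF_i,\ h_f=0}e^{m_f},\qquad Y'=\sum_{j\sim i}S_j.$$
Since all edges at $i$ are outgoing, $\Phi(\mathbf E)$ is a constant multiple of
$$\theta(\sigma(S))\prod_{\phi\in S}
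\frac{\prod_{z\in U}[\phi-z]}{\prod_{x\in X\setminus S}[x-\phi]\prod_{y\in Y'}[\phi-y]},$$
where $\theta(u)$ is $\vartheta$ evaluated at $v_i=u+c_i\ve$.

By Lemma \ref{ml}, $t_1t_2\,\partial(t^{-1}E_i)=Y-X+S$, and hence
$$K_{-1}=X+Y'-U-2S.$$
Lemma \ref{al} shows that $|U|=|X|+|Y'|-2c_i$, and that $\theta$ has norm
$$2v_i+\sigma(K_{-1})-2c_i\ve=\sigma(X)+\sigma(Y')-\sigma(U).$$
Our sum is therefore a multiple of the left-hand side of \eqref{si}, with $Y'$ in place
of $Y$ and $d=c_i$. Since $c_i>\sum_{j\sim i}c_j=|Y'|$, it vanishes. This completes the
proof of Theorem \ref{vt}.

\begin{proof}[Proof of Corollary \ref{gc}]
The case $c=0$ is Theorem \ref{ut}, and the case when some $c_i<0$ is Theorem
\ref{vt}(a). Otherwise, all $c_j\geq0$ and some $c_i>0$. For a glued flux, the head of
every arrow then has $c_j=0$. Hence $i$ is a source and all its neighbours have $c_j=0$,
so Theorem \ref{vt}(b) applies.
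\end{proof}

\begin{proof}[Proof of Corollary \ref{mc}]
Take the orientation $1\to2\to\dots\to r$, all $N_i=1$, and $a_{i1}=iM$. Give the flavour
at the vertex $1$ the mass $0$ and flux $0$. Give the flavour at the vertex $r$ the mass
$(r+1)M-\ve$ and flux $1$. Then \eqref{bc} and \eqref{fc} hold with $c=0$, and all
$\rho_i=M$. The sum \eqref{z} is $(-1)^{k_r}$ times \eqref{mz}. In \eqref{zh} we must
have $n=0$, so that $C_n=1$, and both sets of shifted parameters are of the same form
with the same $M$. Thus Theorem \ref{ut} reduces to \eqref{ms}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dc}]
By inspection, $N\delta_i\dist(i)$ is even for all $i$, so $c\in\ZZ^r$. Extend the
definition of $c_i$ to the affine vertex, where it gives $H$. In the affine diagram,
$2\delta_i$ is the sum of $\delta_j$ over the neighbours of $i$. For $1\leq i\leq r$,
exactly one of these neighbours is closer to the affine vertex than $i$, and the others
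are the heads of the arrows from $i$. Summing over neighbours in the affine diagram, we
get
\begin{align*}
2c_i-\sum_{j\sim i}c_j&=\frac N2\sum_{j\sim i}\delta_j\big(\dist(j)-\dist(i)\big)\\
&=N\Big(\sum_{j:\,i\to j}\delta_j-\delta_i\Big)=-b_i.
\end{align*}
Moving the contribution of the affine vertex to the right-hand side gives \eqref{fc}.
Since $c_i<0$ when $\dist(i)=d_{\max}$, Theorem \ref{vt}(a) applies.
\end{proof}

\appendix
\section{Relation to the gluing rule}\label{app}

In the physics literature the parameters $a_{i\alpha}$ have trace zero, and each edge
carries a mass. As the diagram is a tree, we have absorbed these masses into the traces
$|a_i|$. Moreover, masses are there centred with respect to $\ve/2$. The centred mass of
a flavour is $m_f+\ve/2$, and that of the M-string chain is $M-\ve/2$. Reversing an
arrow changes \eqref{z} only by a sign and a shift of the parameters, since
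$\cN(\lambda,\mu)^*=t_1t_2\,\cN(\mu,\lambda)$.

In the factor of \eqref{zh} belonging to $\ve_s$, $s=1,2$, the sum $\ve$ is replaced by
$\ve-\ve_s$. The centred mass of a flavour is therefore shifted by $(h_f-\frac12)\ve_s$.
Likewise, the centred mass of the bifundamental weight $a_{i\alpha}-a_{j\beta}$ on an
arrow $j\to i$ is shifted by $(n_{i\alpha}-n_{j\beta}+\frac12)\ve_s$. Thus, up to the
removal of traces, $n$ and $h-\frac12$ are the fluxes $\lambda_G$ and $\lambda_F$ of
\cite{g4}. The factor $C_n$ corresponds to the product $A_VA_H$ with its sign, and
\eqref{ts} to the theta functions $\Theta_\Omega^{[a]}$ with $\Omega=A$.

In these terms, an equation for a single $(-2)$-curve with gauge algebra
$\mathfrak{su}(N)$ is specified by giving each of its $2N$ flavours the flux
$\pm\frac12$. The gauge flux runs over $n\in\ZZ^N$ with a fixed sum $c$, and the number
of plus signs is $N+2c$. In particular, $|c|\leq N/2$. The equation is of unity type when
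$c=0$.

The gluing rule selects such an equation for each vertex $i$. The colours of a
neighbouring vertex $j$ count as flavours of $i$, and their flux is required to be a
shortest vector $n_j$ with sum $c_j$. Since $|c_j|\leq N_j/2$, the entries of $n_j$ lie
in $\{0,1\}$ or in $\{0,-1\}$, and at least one of them is $0$. Write the flux of the
bifundamental weights as $n_{i\alpha}-n_{j\beta}+\eta$. Then $\eta=\pm\frac12$, and we
orient the edge as $j\to i$ if $\eta=\frac12$. The requirement at $i$ says that
$n_{j\beta}\in\{0,1\}$, and the requirement at $j$ says that $n_{i\alpha}\in\{0,-1\}$.
Hence $c_j\geq0\geq c_i$. Counting the plus signs at $i$ gives
$$H_i+\sum_{j:\,j\to i}c_j+\sum_{j:\,i\to j}(N_j+c_j)=N_i+2c_i,$$
which is \eqref{fc}. So the resulting flux is glued in our sense. The prediction of
\cite{g3,g4} is that one obtains a unity equation if all the constituent equations are
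of unity type, and a vanishing equation otherwise. This is Corollary \ref{gc}.

\begin{thebibliography}{99}

\bibitem{fhk} B.\ Filoche, S.\ Hohenegger and T.\ Kimura,
\emph{Wall-crossing of instantons on the blow-up}, arXiv:2604.20674.

\bibitem{fgz} J.\ Fu, S.\ Guo and Q.\ Zhang, \emph{The inverse local-relative
correspondence and the Nekrasov--Shatashvili vanishing blowup equation},
arXiv:2610.39127.

\bibitem{ggp} A.\ Gadde, S.\ Gukov and P.\ Putrov, \emph{$(0,2)$ trialities},
JHEP 03 (2014), 076.

\bibitem{ghkklv} A.\ Gadde, B.\ Haghighat, J.\ Kim, S.\ Kim, G.\ Lockhart and C.\ Vafa,
\emph{6d string chains}, JHEP 02 (2018), 143.

\bibitem{g1} J.\ Gu, B.\ Haghighat, K.\ Sun and X.\ Wang,
\emph{Blowup equations for 6d SCFTs. I}, arXiv:1811.02577.

\bibitem{g3} J.\ Gu, B.\ Haghighat, A.\ Klemm, K.\ Sun and X.\ Wang, \emph{Elliptic
blowup equations for 6d SCFTs. III: E-strings, M-strings and chains}, JHEP 07 (2020),
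135; arXiv:1911.11724.

\bibitem{g4} J.\ Gu, B.\ Haghighat, A.\ Klemm, K.\ Sun and X.\ Wang, \emph{Elliptic
blowup equations for 6d SCFTs. IV: Matters}, arXiv:2006.03030.

\bibitem{hiklv} B.\ Haghighat, A.\ Iqbal, C.\ Koz\c caz, G.\ Lockhart and C.\ Vafa,
\emph{M-strings}, Comm.\ Math.\ Phys.\ 334 (2015), 779--842.

\bibitem{hklv} B.\ Haghighat, C.\ Koz\c caz, G.\ Lockhart and C.\ Vafa,
\emph{Orbifolds of M-strings}, Phys.\ Rev.\ D 89 (2014), 046003.

\bibitem{hlnr} M.\ Halln\"as, E.\ Langmann, M.\ Noumi and H.\ Rosengren, \emph{Higher
order deformed elliptic Ruijsenaars operators}, Comm.\ Math.\ Phys.\ 392 (2022),
659--689.

\bibitem{hm} W.\ Harding and N.\ Mekareeya, \emph{Generalised global symmetries of 6d
SCFTs on a circle from the blow-up equations}, arXiv:2611.18837.

\bibitem{hsw} M.-x.\ Huang, K.\ Sun and X.\ Wang, \emph{Blowup equations for refined
topological strings}, JHEP 10 (2018), 196.

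\bibitem{kn} Y.\ Kajihara and M.\ Noumi, \emph{Multiple elliptic hypergeometric series.
An approach from the Cauchy determinant}, Indag.\ Math.\ 14 (2003), 395--421.

\bibitem{kos} H.\ Kanno, R.\ Ohkawa and J.\ Shiraishi, \emph{Super Macdonald polynomials
and BPS state counting on the blow-up}, arXiv:2506.01415.

\bibitem{kkw} M.\ Kim, S.-S.\ Kim and X.\ Wang, \emph{Quantum curves of 6d SCFTs on a
$-3$ curve}, arXiv:2610.40203.

\bibitem{l} H.\ Liu, \emph{Invariance of elliptic genus under wall-crossing}, preprint
(2024).

\bibitem{ny1} H.\ Nakajima and K.\ Yoshioka, \emph{Instanton counting on blowup. I.
4-dimensional pure gauge theory}, Invent.\ Math.\ 162 (2005), 313--355.

\bibitem{ny2} H.\ Nakajima and K.\ Yoshioka, \emph{Instanton counting on blowup. II.
$K$-theoretic partition function}, Transform.\ Groups 10 (2005), 489--519.

\bibitem{ny3} H.\ Nakajima and K.\ Yoshioka, \emph{Perverse coherent sheaves on blow-up.
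II. Wall-crossing and Betti numbers formula}, arXiv:0806.0463.

\bibitem{ny4} H.\ Nakajima and K.\ Yoshioka, \emph{Perverse coherent sheaves on blow-up.
III. Blow-up formula from wall-crossing}, arXiv:0911.1773.

\bibitem{os} R.\ Ohkawa and J.\ Shiraishi, \emph{$K$-theoretic wall-crossing formulas
and multiple basic hypergeometric series}, preprint (2024).

\bibitem{z} L.\ Zhao, \emph{Topological string blowup equations via stable pairs},
arXiv:2608.25397.

\end{thebibliography}

\end{document}
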